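# A short proof of the Hu–Peng optional stopping theorem for G-martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Peng extended the conditional $G$-expectation beyond $L^1_G$ by monotone limits and proved an optional stopping theorem for the extension. We give a short proof of both results. The extension and its dual representation come from one application of the Hahn–Banach theorem, to the scalar functional $X\mapsto E_P[\hat{\mathbb E}_t[X]]$. Optional stopping then reduces to Doob's classical theorems. The proof uses no stochastic integration, $G$-martingale decomposition, pasting of measures or measurable selection. It also removes two hypotheses: $G$ may be degenerate, and the terminal value need only lie in $L^1_G$.

## 1. Setting and statements

Let $\Omega=C_0([0,\infty);\mathbb R^d)$, with canonical process $B$. Let $G$ be any monotone sublinear function on the symmetric $d\times d$ matrices. Write $\mathrm{Lip}_t$ for the set of functions $\varphi(B_{t_1},\dots,B_{t_k})$ with $\varphi$ bounded and Lipschitz and all $t_j\le t$, and put $\mathrm{Lip}=\bigcup_t\mathrm{Lip}_t$. Let $\hat{\mathbb E}$ be Peng's $G$-expectation on $\mathrm{Lip}$. The conditional $G$-expectation of $\xi=\varphi(B_{t_1},\dots,B_{t_k})$ is, by definition,

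$$
\hat{\mathbb E}_t[\xi](\omega)=\hat{\mathbb E}\Big[\varphi\big((\omega_{t_j\wedge t}+B_{t_j}-B_{t_j\wedge t})_{j\le k}\big)\Big].\tag{1}
$$

As in [HP, §§3.3–3.4], let $\mathcal P$ be the set of all Borel probability measures $P$ with $E_P\le\hat{\mathbb E}$ on $\mathrm{Lip}$. A Borel set is *polar* if it is null under every $P\in\mathcal P$, and *q.s.* means outside a polar set. Put

$$\|X\|=\sup_{P\in\mathcal P}E_P|X|.$$

Let $\mathbb L^1$ be the Banach space of Borel functions of finite norm, modulo q.s. equality. The closures of $\mathrm{Lip}$ and $\mathrm{Lip}_t$ in $\mathbb L^1$ are $L=L^1_G(\Omega)$ and $L_t=L^1_G(\Omega_t)$.

Let $\mathcal F_t$ be generated by $(B_s)_{s\le t}$ and the polar sets. Including the polar sets only makes measurability independent of the choice of representative. Put

$$\mathcal P(t,P)=\{Q\in\mathcal P: Q=P\text{ on }\mathcal F_t\}.$$

### Background used

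We use two facts from the basic theory of $L^1_G$. Both predate [HP].

**(G1)** The set $\mathcal P$ is weakly compact, and $\hat{\mathbb E}[X]=\sup_{P\in\mathcal P}E_P[X]$ for $X\in L$ [DHP, HP09]. (The maximal set $\mathcal P$ is closed by definition. It is tight by Kolmogorov's criterion, since $E_P|B_t-B_s|^4\le C|t-s|^2$ uniformly in $P$.)

**(G2)** Formula (1) extends continuously to a monotone sublinear map $\hat{\mathbb E}_t:L\to L_t$ [Pe]. One has $\hat{\mathbb E}_0=\hat{\mathbb E}$, $\hat{\mathbb E}_s\hat{\mathbb E}_t=\hat{\mathbb E}_{s\wedge t}$, and

$$\hat{\mathbb E}_t[\zeta+\eta X]=\zeta+\eta\,\hat{\mathbb E}_t[X]\qquad(X\in L,\ \zeta\in L_t,\ 0\le\eta\in\mathrm{Lip}_t).$$

We record three immediate consequences. For $X\in L$, the map $Q\mapsto E_Q[X]$ is continuous on $\mathcal P$, being a uniform limit of continuous maps. The set $\mathcal P(t,P)$ is compact, since it is defined by $E_Q=E_P$ on $\mathrm{Lip}_t$. Finally, Dini's theorem applied to $Q\mapsto E_Q[f_n]$ gives

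$$
f_n\in C_b(\Omega),\quad f_n\downarrow0\text{ pointwise}\quad\Longrightarrow\quad\|f_n\|\to0.\tag{2}
$$

### The spaces of Hu and Peng

All the following are subsets of $\mathbb L^1$, and monotone limits are taken q.s.

| Here | In [HP] | Definition |
|---|---|---|
| $L^{\downarrow}$ | $L_G^{1^*}(\Omega)$ | limits of decreasing sequences in $L$ |
| $L^{\downarrow\uparrow}$ | $L_G^{1^*_*}(\Omega)$ | limits of increasing sequences in $L^\downarrow$ |
| $D$ | $\bar L_G^{1^*_*}(\Omega)$ | norm closure of $L^{\downarrow\uparrow}$ |
| $V$ | $\bar L_G^{*1}(\Omega)$ | norm closure of the linear space $L^\downarrow-L^\downarrow$ |

A subscript $t$ denotes the same construction started from $L_t$. The classes $L^\downarrow$ and $L^{\downarrow\uparrow}$ are convex cones, stable under $\vee$ and $\wedge$. Also $V\subset D$: if $X,Y\in L^\downarrow$ and $L\ni Y_n\downarrow Y$, then $L^\downarrow\ni X-Y_n\uparrow X-Y$.

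**Theorem 1 (extension).** *The rule $\hat{\mathbb E}_t[X]=\lim_n\hat{\mathbb E}_t[X_n]$ extends $\hat{\mathbb E}_t$ successively to $L^\downarrow$, $L^{\downarrow\uparrow}$ and $D$, by decreasing, increasing and norm limits respectively. The result does not depend on the approximating sequence. The extension maps these classes into $L_t^\downarrow$, $L_t^{\downarrow\uparrow}$ and $D_t$. For $X,X'\in D$,*

$$
\hat{\mathbb E}_s[\hat{\mathbb E}_t[X]]=\hat{\mathbb E}_{s\wedge t}[X],\qquad
\|\hat{\mathbb E}_t[X]-\hat{\mathbb E}_t[X']\|\le\|X-X'\|,\tag{3}
$$

*and for every $P\in\mathcal P$,*

$$
\hat{\mathbb E}_t[X]=\operatorname*{ess\,sup}_{Q\in\mathcal P(t,P)}E_Q[X\mid\mathcal F_t]\qquad P\text{-a.s.}\tag{4}
$$

A $*$-stopping time is a map $\tau:\Omega\to[0,\infty)$ such that $1_{\{\tau\ge t\}}\in L_t^\downarrow$ for every $t$. In particular it is *optional*, meaning that $\{\tau<t\}\in\mathcal F_t$ for every $t$.

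Hu and Peng define $\hat{\mathbb E}_\sigma[X]$ as the process $t\mapsto\hat{\mathbb E}_t[X]$ evaluated at $\sigma$. As in the classical theory, this requires a choice of version. We use the continuous version, as their proof does, and prove its existence in the cases needed. Two continuous versions agree at all times outside one polar set.

**Theorem 2 (optional stopping).** *Let $T>0$ and $\xi\in L^1_G(\Omega_T)$. Then $M_t=\hat{\mathbb E}_t[\xi]$, $t\le T$, has a version with continuous paths. For every $\ast$-stopping time $\tau\le T$,*

$$
M_\tau\in V_T,\qquad \hat{\mathbb E}_t[M_\tau]=M_{t\wedge\tau}\quad\text{q.s. for each }t\le T.\tag{5}
$$

*Consequently, if $\sigma\le\tau\le T$ are $\ast$-stopping times, then $M_\sigma,M_\tau\in\bar L_G^{\ast1}(\Omega_T)$ and*

$$\hat{\mathbb E}_\sigma[M_\tau]=M_\sigma\qquad\text{q.s.}$$

## 2. Previous results and what is new

Theorem 1 is due to Hu and Peng [HP, §§3.1–3.3]. Formula (4) on $L$ is due to Soner, Touzi and Zhang [STZ]. The main theorem of [HP], in §3.4, is Theorem 2 under two extra assumptions:

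- $\xi\in L^p_G(\Omega_T)$ for some $p>1$;
- $G(A)-G(A')\ge\underline\sigma^2\operatorname{tr}(A-A')$ for all $A\ge A'$, with $\underline\sigma^2>0$.

Their proof has three parts. Formula (4) on $L$ is obtained by concatenating and pasting measures. The increasing extension is shown to be well defined by localizing on compact sets of positive capacity. The stopping theorem then uses the decomposition $M=M_0+\int Z\,dB+K$ of [STZ, So1], the Burkholder–Davis–Gundy inequality, and Song's maximal inequality. The decomposition rests on regularity theory for fully nonlinear parabolic equations.

Other optional sampling results are known. Song [So2] treated certain hitting times and Liu [Liu] quasi-continuous stopping times; in these cases the stopped variable stays in $L^1_G$. Nutz and Soner [NS] and Paczka [Pa] gave other formulations, and Hu, Ji and Liu [HJL] constructed conditional $G$-expectations at optional times.

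Nutz and van Handel [NvH] proved the tower property and (4) for all upper semianalytic functions and all finite stopping times, without non-degeneracy. They use analytic sets and measurable selection. To deduce the Hu–Peng theorem from their result, one must still identify their operator with the monotone-limit extension and prove $M_\tau\in V_T$.

**What is new.** The main contribution is the proof of Theorem 1. We characterize $\hat{\mathbb E}_t[X]$ by two inequalities, (a) and (b) below, which pass directly through all three limits. This gives well-definedness, the representation (4) and the norm estimate together, without the measure constructions and capacity arguments of [HP] or the selection theory of [NvH].

Theorem 2 then needs to be checked only for cylinder functions, where elementary arguments suffice. This yields the whole Hu–Peng conclusion, including $M_\tau\in\bar L_G^{*1}(\Omega_T)$, for $p=1$ and every $G$. No lemma of [HP] is used.

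**Borrowed ideas.**

- Integrating a conditional functional to reduce its duality to the scalar case is a device from conditional risk measures under one reference measure [DS].
- Hahn–Banach followed by Daniell–Stone is the usual way to represent $\hat{\mathbb E}$ itself [HP09, Pe]. Compactness is used for decreasing limits as in [DHP, HP].
- The two-sided use of Doob's theorem in (9) appears for hitting times in [So2], and in unconditional form in [Pa].
- An estimate of the form (8) is in [HJL], and the telescoping sum in Section 4 is as in [HP].

## 3. Proof of Theorem 1

Fix $t$. For $P\in\mathcal P$ and $X\in\mathbb L^1$ put

$$\Phi_P(X)=\sup_{Q\in\mathcal P(t,P)}E_Q[X].$$

This functional is monotone, and $|\Phi_P(X)-\Phi_P(X')|\le\|X-X'\|$.

Call an $\mathcal F_t$-measurable $Y$ a *value* of $X\in\mathbb L^1$ if, for every $P\in\mathcal P$,

$$
\text{(a)}\quad E_P[X\mid\mathcal F_t]\le Y\quad P\text{-a.s.},\qquad\qquad\text{(b)}\quad E_P[Y]\le\Phi_P(X).
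$$

By (a), $E_P[Y^-]\le\|X\|$. Thus (b) makes sense, and it implies $Y\in\mathbb L^1$.

**Step 0: a value is given by (4).** Let $Y$ be a value of $X$. Fix $P$, and let $S$ be the right side of (4). For $Q\in\mathcal P(t,P)$, inequality (a) under $Q$ compares $\mathcal F_t$-measurable variables, so it also holds $P$-a.s. Hence $S\le Y$ $P$-a.s. Also $E_Q[X]=E_P[E_Q[X\mid\mathcal F_t]]\le E_P[S]$. Therefore

$$\Phi_P(X)\le E_P[S]\le E_P[Y]\le\Phi_P(X).$$

So $Y=S$ $P$-a.s., and equality holds in (b). In particular, the value of $X$ is q.s. unique and depends monotonically on $X$.

We now show that each stage of the construction produces a value. Uniqueness then gives independence of the approximating sequence and agreement with the earlier stages.

**Step 1: $X\in L$.** Put $Y=\hat{\mathbb E}_t[X]$. For $0\le\eta\in\mathrm{Lip}_t$, (G2) gives

$$E_P[\eta(X-Y)]\le\hat{\mathbb E}\big[\hat{\mathbb E}_t[\eta X-\eta Y]\big]=0.$$

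Every indicator of a set in $\mathcal F_t$ is a $P$-a.s. limit of such functions $\eta$ with values in $[0,1]$. This proves (a).

For (b), consider the sublinear functional

$$p(Z)=E_P\big[\hat{\mathbb E}_t[Z]\big],\qquad Z\in L.$$

The tower property gives $p\le\hat{\mathbb E}$. By Hahn–Banach there is a linear functional $\ell\le p$ on $L$ with $\ell(X)=p(X)$.

Since $\ell\le\hat{\mathbb E}$, the functional $\ell$ is positive, $\ell(1)=1$, and $|\ell(Z)|\le\|Z\|$. By (2), $\ell(f_n)\to0$ whenever $\mathrm{Lip}\ni f_n\downarrow0$. The vector lattice $\mathrm{Lip}$ contains the constants and generates the Borel $\sigma$-field. The Daniell–Stone theorem therefore gives a Borel probability $Q$ with $\ell=E_Q$ on $\mathrm{Lip}$. Then $Q\in\mathcal P$, and $\ell=E_Q$ on $L$ by density.

For $\zeta\in\mathrm{Lip}_t$ we have $\pm E_Q[\zeta]\le p(\pm\zeta)=\pm E_P[\zeta]$. Thus

$$
Q\in\mathcal P(t,P)\quad\text{and}\quad E_Q[X]=E_P\big[\hat{\mathbb E}_t[X]\big].\tag{6}
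$$

This proves (b).

**Step 2: decreasing limits.** Let $L\ni X_n\downarrow X\in\mathbb L^1$, and put $Y=\inf_n\hat{\mathbb E}_t[X_n]$. Inequality (a) follows from

$$E_P[X\mid\mathcal F_t]\le E_P[X_n\mid\mathcal F_t]\le\hat{\mathbb E}_t[X_n].$$

The sets

$$\{Q\in\mathcal P(t,P):E_Q[X_n]\ge E_P[Y]\}$$

are compact, decrease with $n$, and are nonempty by (6). Any $Q$ in their intersection satisfies $E_Q[X]\ge E_P[Y]$, by monotone convergence. This proves (b).

**Step 3: increasing limits.** Let $L^\downarrow\ni X_n\uparrow X\in\mathbb L^1$. By Step 0, the values $Y_n=\hat{\mathbb E}_t[X_n]$ increase q.s. to some $Y$. Monotone convergence gives both inequalities:

$$E_P[X\mid\mathcal F_t]=\lim_nE_P[X_n\mid\mathcal F_t]\le Y,\qquad E_P[Y]=\lim_n\Phi_P(X_n)\le\Phi_P(X).$$

**Step 4: norm limits.** Let $X,X'\in L^{\downarrow\uparrow}$. Both $\hat{\mathbb E}_t[X]$ and $\hat{\mathbb E}_t[X']$ lie between $\hat{\mathbb E}_t[X\wedge X']$ and $\hat{\mathbb E}_t[X\vee X']$. Equality in (b) gives

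$$E_P\big|\hat{\mathbb E}_t[X]-\hat{\mathbb E}_t[X']\big|\le\Phi_P(X\vee X')-\Phi_P(X\wedge X')\le\|X-X'\|.$$

Hence $\hat{\mathbb E}_t$ has a unique $1$-Lipschitz extension to $D$. Norm limits preserve $\mathcal F_t$-measurability, since a subsequence converges q.s. They preserve (a) and (b), since norm convergence implies $L^1(P)$-convergence and $\Phi_P$ is continuous. So (4) holds on $D$.

**Step 5: range and tower property.** Proceed through the three stages in order, starting from (G2). If $X_n$ approximates $X$ at a given stage, then $\hat{\mathbb E}_t[X_n]$ approximates $\hat{\mathbb E}_t[X]\in\mathbb L^1$ in the same sense, from the preceding class with subscript $t$. This proves the assertion about the range, and gives

$$\hat{\mathbb E}_s[\hat{\mathbb E}_t[X]]=\lim_n\hat{\mathbb E}_s[\hat{\mathbb E}_t[X_n]]=\lim_n\hat{\mathbb E}_{s\wedge t}[X_n]=\hat{\mathbb E}_{s\wedge t}[X].\qquad\blacksquare$$

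The usual rules of calculation can be read off from (4). For example, $\hat{\mathbb E}_t$ is monotone and sublinear on $D$ and fixes its $\mathcal F_t$-measurable elements.

## 4. Proof of Theorem 2

We use Doob's classical theorems in the following form [KS, Theorems 1.3.8 and 1.3.22]. Let $N$ be a bounded continuous supermartingale on $[0,T]$ under a probability $Q$. For every optional time $\rho$ with $t\le\rho\le T$,

$$
E_Q[N_T\mid\mathcal F_t]\le E_Q[N_\rho\mid\mathcal F_t]\le N_t.\tag{7}
$$

If $N\ge0$, then also $\lambda\,Q(\sup_tN_t\ge\lambda)\le E_Q[N_0]$ for $\lambda>0$. Neither statement needs the usual conditions on the filtration.

In Steps 1 and 2, let $\xi=\varphi(B_{t_1},\dots,B_{t_k})\in\mathrm{Lip}_T$, and define $M_t\in\mathrm{Lip}_t$ at every $\omega$ by (1).

**Step 1: continuity, and $M_\tau\in V_T$.** Put

$$w_\delta=1\wedge\max\{|B_u-B_v|:u,v\le T,\ |u-v|\le\delta\}.$$

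These are bounded continuous functions on $\Omega$ that decrease to $0$ as $\delta\downarrow0$. By (2), $\|w_\delta\|\to0$.

Choose $C$ with $|\varphi(x)-\varphi(y)|\le C(1\wedge\max_j|x_j-y_j|)$. The $j$-th arguments of $\varphi$ in (1) at times $t$ and $s$ differ by

$$(\omega_{t_j\wedge t}-\omega_{t_j\wedge s})-(B_{t_j\wedge t}-B_{t_j\wedge s}).$$

Hence, for every $\omega$,

$$
|M_t(\omega)-M_s(\omega)|\le C\big(w_\delta(\omega)+\|w_\delta\|\big)\qquad\text{if }|t-s|\le\delta.\tag{8}
$$

In particular, $M$ has continuous paths.

Take $\delta=T/n$ and $\tau_n=\delta\lfloor\tau/\delta\rfloor$. Then

$$M_{\tau_n}=M_0+\sum_{i=1}^n\big(M_{i\delta}-M_{(i-1)\delta}\big)1_{\{\tau\ge i\delta\}}.$$

Each summand has the form $Z1_A$, with $Z\in\mathrm{Lip}_T$ and $1_A\in L_T^\downarrow$. If $L_T\ni h_m\downarrow1_A$, then $L_T\ni Z^\pm h_m\downarrow Z^\pm1_A$. Thus $M_{\tau_n}\in L_T^\downarrow-L_T^\downarrow$. By (8),

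$$\|M_{\tau_n}-M_\tau\|\le2C\|w_{T/n}\|\to0,$$

so $M_\tau\in V_T\subset D$.

**Step 2: the identity.** By (a) and the tower property, $M$ is a supermartingale under every $Q\in\mathcal P$. It is bounded and continuous, with $M_T=\xi$. Write

$$M_\tau=M_{\tau\vee t}+(M_{\tau\wedge t}-M_t).$$

The bracket is $\mathcal F_t$-measurable, because $\tau\wedge t$ is $\mathcal F_t$-measurable and $M$ is continuous and adapted. So (7), with $\rho=\tau\vee t$, gives

$$
M_{\tau\wedge t}+E_Q[\xi\mid\mathcal F_t]-M_t\ \le\ E_Q[M_\tau\mid\mathcal F_t]\ \le\ M_{\tau\wedge t}.\tag{9}
$$

Fix $P\in\mathcal P$. For $Q\in\mathcal P(t,P)$ these inequalities hold $P$-a.s. Take the essential supremum over such $Q$. By (4), the left side becomes $M_{\tau\wedge t}$ and the middle becomes $\hat{\mathbb E}_t[M_\tau]$. Since $P$ was arbitrary, (5) holds for $\xi\in\mathrm{Lip}_T$.

**Step 3: general $\xi\in L_T$.** Choose $\xi^n\in\mathrm{Lip}_T$ with $\|\xi^n-\xi\|\le4^{-n}$, and define $M^n_t=\hat{\mathbb E}_t[\xi^n]$ by (1). That formula gives, for all $t$ and $\omega$,

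$$|M^m_t-M^n_t|\le N_t^{m,n}:=\hat{\mathbb E}_t\big[|\xi^m-\xi^n|\big].$$

Since $|\xi^m-\xi^n|\in\mathrm{Lip}_T$, the process $N^{m,n}$ is a bounded continuous nonnegative supermartingale under each $P\in\mathcal P$. It starts at $\|\xi^m-\xi^n\|$. The maximal inequality yields

$$P\Big(\sup_{t\le T}|M_t^{n+1}-M_t^n|\ge2^{-n}\Big)\le2^{1-n}.$$

By Borel–Cantelli under each $P$, the Borel set on which $M^n$ fails to converge uniformly is polar. Put $M=\lim_nM^n$ off this set and $M=0$ on it. Then $M$ is continuous and adapted.

For any optional time $\rho\le T$, (7) gives $E_P[N^{m,n}_\rho]\le\|\xi^m-\xi^n\|$. Let $m\to\infty$ and apply Fatou's lemma under each $P$. This gives

$$
\|M_\rho-M^n_\rho\|\le4^{-n}.\tag{10}
$$

Taking $\rho=t$ shows that $M_t=\hat{\mathbb E}_t[\xi]$. Taking $\rho=\tau$ shows that $M_\tau$ lies in the closed space $V_T$. Finally, by (3), Step 2, and (10) with $\rho=t\wedge\tau$,

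$$\hat{\mathbb E}_t[M_\tau]=\lim_n\hat{\mathbb E}_t[M^n_\tau]=\lim_nM^n_{t\wedge\tau}=M_{t\wedge\tau}\qquad\text{in }\mathbb L^1.$$

This proves (5). Thus $(M_{t\wedge\tau})_{t\le T}$ is the continuous version of $(\hat{\mathbb E}_t[M_\tau])_{t\le T}$. Evaluating it at $\sigma\le\tau$ gives $\hat{\mathbb E}_\sigma[M_\tau]=M_\sigma$, and (5) applied to $\sigma$ gives $M_\sigma\in V_T$. $\blacksquare$

## 5. Complement: limits that are not integrable

Hu and Peng also define $\hat{\mathbb E}_t$ for monotone limits outside $\mathbb L^1$. Theorem 2 does not need this case, but it follows quickly from Theorem 1.

Let $\mathcal L^\downarrow$ be the class of all extended-real limits of decreasing sequences in $L$. Let $\mathcal L^{\downarrow\uparrow}$ be the class of all extended-real limits of increasing sequences in $L^\downarrow$.

**Corollary 3.** *On each of these classes, $\hat{\mathbb E}_t[X]=\lim_n\hat{\mathbb E}_t[X_n]$ is well defined, is monotone, satisfies the tower property, and fixes $\mathcal F_t$-measurable elements. The class $\mathcal L^\downarrow$ is closed under decreasing limits, the class $\mathcal L^{\downarrow\uparrow}$ is closed under increasing limits, and $\hat{\mathbb E}_t$ commutes with these limits.*

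*Proof.* Suppose $L\ni X_n\downarrow X$ and $L\ni X'_m\downarrow X'\ge X$. For fixed $m$ we have $X_n\vee X'_m\downarrow X'_m$, so Theorem 1 gives

$$\lim_n\hat{\mathbb E}_t[X_n]\le\lim_n\hat{\mathbb E}_t[X_n\vee X'_m]=\hat{\mathbb E}_t[X'_m].$$

Letting $m\to\infty$ proves well-definedness and monotonicity. The tower property follows as in Step 5 of Section 3.

Next let $\mathcal L^\downarrow\ni X^k\downarrow X$, with $L\ni X^k_n\downarrow X^k$. Then $Z_n=\min_{k\le n}X^k_n\in L$ decreases to $X$, and $X\le X^n\le Z_n$. Hence $X\in\mathcal L^\downarrow$ and $\hat{\mathbb E}_t[X^n]\downarrow\hat{\mathbb E}_t[X]$.

If $X\in\mathcal L^\downarrow$ is $\mathcal F_t$-measurable, apply this to $X^k=X\vee(-k)\in L^\downarrow$. By (4), $\hat{\mathbb E}_t[X^k]=X^k$, so $\hat{\mathbb E}_t[X]=X$.

For $\mathcal L^{\downarrow\uparrow}$, use approximating sequences in $L^\downarrow$, reverse the inequalities, interchange maxima and minima, and truncate by $X\wedge k\in L^{\downarrow\uparrow}$. $\blacksquare$

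## References

- **[DHP]** L. Denis, M. Hu, S. Peng, *Function spaces and capacity related to a sublinear expectation: application to G-Brownian motion paths*, Potential Anal. 34 (2011), 139–161.
- **[DS]** K. Detlefsen, G. Scandolo, *Conditional and dynamic convex risk measures*, Finance Stoch. 9 (2005), 539–561.
- **[HJL]** M. Hu, X. Ji, G. Liu, *On the strong Markov property for stochastic differential equations driven by G-Brownian motion*, arXiv:1708.02186.
- **[HP09]** M. Hu, S. Peng, *On representation theorem of G-expectations and paths of G-Brownian motion*, Acta Math. Appl. Sin. Engl. Ser. 25 (2009), 539–546.
- **[HP]** M. Hu, S. Peng, *Extended conditional G-expectations and related stopping times*, arXiv:1309.3829.
- **[KS]** I. Karatzas, S. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991.
- **[Liu]** G. Liu, *Exit times for semimartingales under nonlinear expectation*, arXiv:1812.00838.
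- **[NS]** M. Nutz, H. M. Soner, *Superhedging and dynamic risk measures under volatility uncertainty*, arXiv:1011.2958.
- **[NvH]** M. Nutz, R. van Handel, *Constructing sublinear expectations on path space*, Stochastic Process. Appl. 123 (2013), 3100–3121.
- **[Pa]** K. Paczka, *Doob's optional sampling and maximal inequality for G-martingales*, arXiv:1205.6976.
- **[Pe]** S. Peng, *Nonlinear Expectations and Stochastic Calculus under Uncertainty*, arXiv:1002.4546; Springer, 2019.
- **[So1]** Y. Song, *Some properties on G-evaluation and its applications to G-martingale decomposition*, Sci. China Math. 54 (2011), 287–300.
- **[So2]** Y. Song, *Properties of hitting times for G-martingales and their applications*, Stochastic Process. Appl. 121 (2011), 1770–1784.
- **[STZ]** H. M. Soner, N. Touzi, J. Zhang, *Martingale representation theorem for the G-expectation*, Stochastic Process. Appl. 121 (2011), 265–287.
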